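\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{para}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newenvironment{myeq}{\stepcounter{thm}\begin{equation}\tag{\thethm}}{\end{equation}}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bk}{\mathbf k}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
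\newcommand{\eps}{\varepsilon}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\parthead}[1]{\medskip\begin{center}\textbf{#1}\end{center}\smallskip}

\begin{document}

\title[Undecidability of realization and rectification]
{The Realization of Homotopy Groups and the Rectification of Diagrams are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher homotopy operations are the obstructions to realizing a $\Pi$-algebra and to
rectifying a homotopy-commutative diagram. We show that neither problem can be solved by an
algorithm. Realizability is undecidable for $\Pi$-algebras with infinite cyclic fundamental
group, and for highly connected $\Pi$-algebras it contains Hilbert's tenth problem over the
rationals. Rectifiability is undecidable for three-dimensional cubes of simply connected finite
complexes. We also show that the sets of integers which occur as fivefold Massey products in
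finite complexes are exactly the non-empty recursively enumerable sets.
\end{abstract}
\maketitle

\section*{Introduction}

Toda brackets, Massey products and their longer versions (see \cite{Tod,Kra}) record
information which primary operations do not see. They serve as obstructions in two basic
problems. The first is to \emph{rectify} a homotopy-commutative diagram, that is, to replace
it by one which commutes strictly (see \cite{Vog,DKS,BM}).

The second is to \emph{realize} a $\Pi$-algebra. This is a sequence of groups $\Lambda_j$
$(j\geq1)$ equipped with all primary homotopy operations (the action of $\Lambda_1$, Whitehead
products, and compositions), subject to the identities which these satisfy in spaces. One asks
whether $\Lambda\cong\pi_*X$ for some space $X$. The question goes back to J.H.C.~Whitehead
\cite{Whi}, who showed that there is no obstruction if only the action of $\Lambda_1$ is
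prescribed. There is none for simply connected rational $\Pi$-algebras either, by \cite{Qui}.
In general there is an obstruction theory in terms of higher homotopy operations \cite{Bla},
and another in terms of Andr\'e--Quillen cohomology \cite{BDG}. The two are compared in
\cite{BJTa}, and the case of two non-zero groups is worked out in \cite{BF}.

In all these theories an obstruction depends on the choices made at earlier stages, and if it
is non-zero, those choices have to be revised. Blanc, Johnson and Turner made this inductive
process explicit for the rectification problem in \cite{BJT}. They described the indeterminacy
which remains once the earlier choices are fixed, and proposed their framework as a way of
approaching indeterminacy in general. This leaves two questions. What can the set of
\emph{all} values of a higher operation look like? And can the revision of earlier choices be
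organized so that it always ends with an answer?

We answer both questions here. Call a $\Pi$-algebra \emph{small} if only finitely many of its
groups are non-zero, and each $\Lambda_j$ with $j\geq 2$ is finitely generated over
$\bZ[\Lambda_1]$. The examples we construct are specified by finite tables of Whitehead products
and compositions. Our main result is:

\begin{thma}
\emph{(a)} No algorithm decides whether a small $\Pi$-algebra with $\Lambda_1=\bZ$ is
realizable.

\emph{(b)} Given a polynomial $p\in\bZ[x_1,\dots,x_m]$ and $k\geq 1$, one can effectively
construct a small $k$-connected $\Pi$-algebra which is realizable if and only if $p$ has a zero
in $\bQ^m$.
\end{thma}

The recent preprint \cite{OAI} shows that no algorithm decides whether an integral polynomial
has a rational zero. Granting this, (b) shows that realizability is undecidable for small
$k$-connected $\Pi$-algebras, too. None of the theorems stated here depends on \cite{OAI}. We
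also obtain a simply connected $\Pi$-algebra which is realizable after completion at each prime,
but is not realizable (Corollary \ref{clocal}).

For rectification, undecidability sets in as early as it can. Diagrams of length two can
always be rectified, by \cite[Lemma 3.3]{BJT}, while in length three we have:

\begin{thmb}
No algorithm decides whether a homotopy-commutative $3$-cube of simply connected finite
complexes of dimension at most $10$ can be rectified.
\end{thmb}

Finally, the total indeterminacy of a higher operation is subject to no algebraic restriction.
For instance, the set of prime numbers is a Massey product:

\begin{thmc}
A non-empty set $S\subseteq\bZ$ is recursively enumerable if and only if there is a simply
connected finite complex $X$, with $H^{64}(X;\bZ)\cong\bZ$, in which $S$ is the set of values of
a fivefold Massey product.
\end{thmc}

The closest earlier result is the undecidability of the extension problem, due to \v{C}adek,
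Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner \cite{CKMVW} and developed further by Manin
\cite{Man}. Theorems B and C use their device, which goes back to Anick \cite{Ani}, of encoding
quadratic equations by cells attached along Whitehead products. (For undecidability results
about differential graded algebras, see \cite{MR}.)

This device does not suffice for Theorem A, because no space is given in advance. The rational
higher operations on a prospective realization satisfy \emph{homogeneous} equations, and
Quillen's realization is their zero solution. The main point is to exclude this solution using
primary structure alone. We do so by means of the relation $\eta y\in\langle 2,y,2\rangle$,
arranged so as to force an integer-valued secondary operation to be odd. The equations
themselves are then encoded by a diagram of modules, in the spirit of the universality theorems
of algebraic geometry (cf.\ \cite{Vak}), and the diagram is encoded by Whitehead products.

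We begin with the two classical situations: cubes in Section \ref{scube}, and Massey products in
Section \ref{smassey}. The rest of the paper is independent of these. In Section \ref{ssys} we
introduce systems of relations among maps of parametrized spectra, and in Section \ref{spi} we
associate a $\Pi$-algebra to each system. Section \ref{sforce} contains the relation which
excludes the zero solution, and Theorem A is proved in Section \ref{smain}. Appendix \ref{aback}
collects the facts about Diophantine equations which we use.

\section{The secondary operation of a cube}
\label{scube}

In this section and the next, cohomology has integer coefficients.

\begin{para}{Rectifying a cube}\label{phex}
Let $\cJ$ be the poset of subsets of $\{1,2,3\}$, and let $Y$ be a functor from $\cJ$ to the
homotopy category of CW complexes. A \emph{rectification} of $Y$ is a strictly commuting cube
which is isomorphic to $Y$ as a diagram in the homotopy category.

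Fix representatives for the twelve edges. The six edge paths from $\emptyset$ to $123$ give six
points of $\map(Y(\emptyset),Y(123))$, and a choice of homotopy in each of the six faces joins
these points into a hexagonal loop. The edges, the six homotopies, and a null-homotopy of this
loop constitute a functor on a cofibrant resolution of $\cJ$. Thus $Y$ can be rectified if and
only if the loop is null-homotopic for some choice of the six homotopies (see \cite{Vog,DKS,BM}).
\end{para}

\begin{para}{The target}\label{ptarget}
Let $F$ be the homotopy fiber of the cup square $K(\bZ,4)\to K(\bZ,8)$. Its non-zero homotopy
groups are $\pi_4F=\pi_7F=\bZ$. Rationally it is $S^4$, so the Whitehead square of a generator
of $\pi_4F$ is non-zero.

For a connected complex $A$, let $\Gamma(A)=[A,\Omega F]$ be the fundamental group of
$\map(A,F)$ at the constant map. Since the looped cup square is null, $\Omega F\to K(\bZ,3)$ has
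a pointed section. We therefore have a central extension
$$
0\to H^6(A)\to\Gamma(A)\to H^3(A)\to 0
$$
with a natural set-theoretic section $s$. The failure of $s$ to be a homomorphism is measured
by a map $K(\bZ,3)\wedge K(\bZ,3)\to K(\bZ,6)$, so there is an integer $e$ with
\begin{myeq}\label{eqlaw}
s(y)\,s(y')~=~s(y+y')\cdot(e\,y\smile y')
\end{myeq}
for all $A$. Here $e\neq0$, since otherwise $\Gamma(S^3\times S^3)$ would be abelian and the
Whitehead square would vanish.

We shall only map complexes of dimension $\leq 8$ into $F$. Hence we may replace $F$ by the
$10$-skeleton of a model of finite type, without changing $\pi_0$ or $\pi_1$ of any mapping
space which occurs.
\end{para}

\begin{para}{The cube of a quadratic system}\label{pcube}
Let $b^1,\dots,b^r$ be symmetric integral $m\times m$ matrices, and let $c\in\bZ^r$. Form $A$
from a wedge of $3$-spheres $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$ by attaching $r$
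cells of dimension $6$, the $l$-th along $\sum_{j,k}b^l_{jk}[\alpha_j,\beta_k]$. Let $D$ be a
wedge of $3$-spheres $\gamma_1,\dots,\gamma_m$. Choose maps $p_1,p_2,p_3:A\to D$ which send
$(\alpha_j,\beta_j)$ to $(\gamma_j,0)$, $(0,\gamma_j)$, and $(\gamma_j,\gamma_j)$, respectively.
The third extends over the $6$-cells because $b^l$ is symmetric,
$[\gamma_j,\gamma_k]=-[\gamma_k,\gamma_j]$, and $[\gamma_j,\gamma_j]=0$.

Let $w:A\to S^6\to S^2\vee S^5$ be the map which collapses the $3$-skeleton and has degree $c_l$
on the $l$-th cell, followed by the Whitehead product. Set
\begin{gather*}
Y(\emptyset)=A,\qquad Y(1)=D\times(S^2\vee S^5),\qquad Y(2)=Y(3)=D,\\
Y(12)=S^2\times S^5,\qquad Y(13)=Y(23)=\ast,\qquad Y(123)=F.
\end{gather*}
The edges out of $A$ are $(p_1,w)$, $p_2$, and $p_3$. The edge $Y(1)\to Y(12)$ is the projection
followed by the inclusion, and $Y(12)\to F$ is the collapse onto $S^7$ followed by a generator
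of $\pi_7F$. All other edges are constant. Five of the faces commute strictly. The face from
$A$ to $Y(12)$ commutes up to the homotopy provided by the top cell of $S^2\times S^5$.
\end{para}

\begin{prop}\label{pcubesolve}
There is an integer $e_0\neq0$, independent of $b$ and $c$, such that the cube of \S\ref{pcube}
can be rectified if and only if the equations $e_0\,b^l(x,x)=c_l$ $(1\leq l\leq r)$ have a
solution $x\in\bZ^m$.
\end{prop}

\begin{proof}
All six composites $A\to F$ are constant, so the hexagonal loop is a product of six elements of
the torsion-free group $\Gamma(A)$, one for each face.

The faces from $A$ to $Y(13)$ and $Y(23)$ contribute nothing. With the homotopy specified above,
the face from $A$ to $Y(12)$ contributes the central element $\pm c\in H^6(A)$. Any other
homotopy differs from this one by an element of $[A,\Omega(S^2\times S^5)]$. This group is
finite, because $\pi_4$ and $\pi_7$ of $S^2\times S^5$ are finite, so its image in $\Gamma(A)$
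is trivial.

For $i=1,2,3$ we have $H^3(Y(i))=H^3(D)=\bZ^m$ and $H^6(Y(i))=0$. Thus the face from $Y(i)$ to
$F$ contributes $s(p_i^*x_i)$, where $x_i\in\bZ^m$ is arbitrary. With a suitable starting point
and orientation, the possible loops are therefore
$$
(\pm c)\cdot s(p_1^*x_1)\,s(p_2^*x_2)\,s(p_3^*x_3).
$$
Such a loop maps to zero in $H^3(A)$ exactly when $x_1=x_2=-x_3$. Call this vector $x$, and put
$y=p_1^*x$ and $y'=p_2^*x$. Since $(y+y')^2=0$, formula \eqref{eqlaw} gives
$s(y)s(y')s(-y-y')=e\,y\smile y'$. Finally, the value of $y\smile y'$ on the $l$-th cell is
$\pm b^l(x,x)$. All the signs are universal, so we may take $e_0=\pm e$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The complex $F$ is fixed, and simplicial versions of the other spaces and of the maps can be
computed from $b$ and $c$, as in \cite{CKMVW}. Replace $c$ by $e_0c$, and apply Proposition
\ref{pcubesolve} and Lemma \ref{lquad}(a).
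\end{proof}

\begin{remark}
In the inductive procedure of \cite{BJT} one first rectifies the cube with $Y(\emptyset)$
removed. This fixes $x_1$, $x_2$, and $x_3$, after which the loop has a single value. The
difficulty thus lies entirely in the earlier choices. Algebraically, it is the membership
problem for a product of three subgroups of a nilpotent group (compare \cite{KLZ}).
\end{remark}

\section{The values of a Massey product}
\label{smassey}

\begin{para}{Defining systems}\label{pdefsys}
Let $X$ be simply connected, and let $a_i\in H^{2^i+1}(X)$ for $1\leq i\leq5$. A \emph{defining
system} consists of cochains $m_{ij}$, for $0\leq i<j\leq5$ and $(i,j)\neq(0,5)$, such that
$m_{i-1,i}$ represents $a_i$ and $\delta m_{ij}=\sum_k m_{ik}m_{kj}$. Its \emph{value} is the
class of $\sum_k m_{0k}m_{k5}$ in $H^{64}(X)$, and $\langle a_1,\dots,a_5\rangle$ is the set of
all values (see \cite{Kra}; other conventions change this set by an overall sign).

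Let $\widetilde U$ be the augmented graded ring with basis consisting of $1$ and the matrix
units $E_{ij}$ $(0\leq i<j\leq5)$, where $|E_{ij}|=2^{i+1}+\dots+2^j$. These degrees are even
and distinct. Let $U=\widetilde U/(E_{05})$, and give both rings the zero differential.

Suppose that $\mathcal A$ is a connected chain algebra, free as a graded algebra, with complex of
indecomposables $Q$, and let $\phi:\mathcal A\to U$ be a map of chain algebras. The coefficients
of the $E_{i-1,i}$ in $\phi$ are five cocycles on $Q$. If $\widetilde\phi$ is a lift of $\phi$ to
a map of graded algebras into $\widetilde U$, the coefficient of $E_{05}$ in
$\widetilde\phi\circ\partial$ is a sixth cocycle, whose class does not depend on the lift. These
six classes are natural in $\mathcal A$. They depend only on the homotopy class of $\phi$, as we
see by applying naturality to a cylinder on $\mathcal A$.

When $\mathcal A$ is the cobar construction on the chains of $X$ \cite{Ada}, the maps $\phi$ are
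just the defining systems, and the six classes are $a_1,\dots,a_5$ and the value, up to fixed
signs. The cobar construction is homotopy equivalent to the Adams--Hilton model \cite{AH}, since
both are free models of the chains on $\Omega X$ (see \cite[I, \S7]{Bau}). We may therefore use
the Adams--Hilton model to compute the set of values.
\end{para}

\begin{proof}[Proof of Theorem C]
In a finite simplicial complex one can list all defining systems made of simplicial cochains,
so every Massey product is recursively enumerable.

Conversely, let $S$ be recursively enumerable. By Lemma \ref{lquad}(b), there are integral
bilinear forms $b^l$ on $\bZ^{m+1}$ and integers $c_l$ $(1\leq l\leq r)$ with
$$
S=\{x_1y_0~:~b^l(x,y)=c_l\text{ for all }l\}.
$$
Take a wedge of spheres whose loop space homology is the free algebra on classes $g_i$ of degree
$2^i$ $(1\leq i\leq5)$, $u_0,\dots,u_m$ of degree $6$, and $v_0,\dots,v_m$ of degree $24$. The
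elements
$$
\rho_l=\sum_{j,k}b^l_{jk}[u_j,v_k]-c_l\,[[[g_1,g_2],g_3],g_4]\qquad\text{and}\qquad
\rho_0=[[u_1,v_0],g_5]
$$
are Hurewicz images of sums of iterated Samelson products. Form $X$ by attaching $r$ cells of
dimension $32$ and one of dimension $64$ along their adjoints. Then $H^{64}(X)=\bZ$. The
Adams--Hilton model of $X$ is generated by the cycles $g_i$, $u_j$, and $v_k$, together with
generators of odd degree whose boundaries are $\rho_0,\dots,\rho_r$.

Let $a_i$ be the class dual to $g_i$. For degree reasons, a map $\phi$ representing
$a_1,\dots,a_5$ kills the odd generators and has
$$
\phi(g_i)=E_{i-1,i},\qquad\phi(u_j)=x_jE_{02},\qquad\phi(v_k)=y_kE_{24}
$$
for some integers $x_j$ and $y_k$. For $l\geq1$ we have $\phi(\rho_l)=(b^l(x,y)-c_l)E_{04}$, so
$\phi$ is a chain map exactly when $b^l(x,y)=c_l$ for all $l$. Since
$\widetilde\phi(\rho_0)=x_1y_0E_{05}$, the set of values is $S$, for a suitable choice of
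generator of $H^{64}(X)$.
\end{proof}

\section{Systems of homotopy relations}
\label{ssys}

We now turn to Theorem A. As an intermediate step between equations and $\Pi$-algebras, we
consider the problem of finding maps of spectra which have a given effect on homotopy groups and
satisfy given relations.

\begin{notn}\label{nspec}
A \emph{spectrum over} a connected pointed space $B$ is a local system of spectra on $B$, or
equivalently a module over $\bS[\Omega B]=\Sigma^\infty_+\Omega B$ (see \cite{ABGHR}). We write
$\pi_*E$ for the homotopy groups of its fiber. Postnikov truncations are formed fiberwise. A
class $b\in\pi_{j+1}B$ with $j\geq1$ has a Hurewicz image $\bar b\in\pi_j\bS[\Omega B]$, which
acts on $\pi_*E$.

Let $\bk=\tau_{\leq1}\bS$. This is a commutative ring spectrum with $\pi_0\bk=\bZ$ and
$\pi_1\bk=\bZ/2\{\eta\}$. We write $\otimes$ for the smash product over $\bk$.

Fix an even integer $n\geq4$, and a group $G$ which is either trivial or infinite cyclic, with
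generator $t$. Thus $BG$ is a point or a circle. Let $J=S^n\cup e^{2n}$ be the mapping cone of
the Whitehead square, so that $H^*(J;\bQ)=\bQ[z]/(z^3)$, and put
$$
W=K(\bZ,n)\times BG,\qquad W'=J\times BG.
$$
Both contain $S^n\times BG$. We denote the class of $S^n$ in either space by $\zeta$, and set
$\eps=\bar\zeta$.
\end{notn}

\begin{defn}\label{dsystem}
A \emph{system} consists of the following data:
\begin{enumerate}
\item[(a)] a finite quiver with a finite set of \emph{relations}, each an integral linear
combination of paths with a common source and target (identity paths are allowed);
\item[(b)] for each vertex $v$, a $\bk$-module $Y_v$ over $W$, with $\pi_*Y_v$ concentrated in
degrees $0,\dots,2n$;
\item[(c)] for each arrow $v\to w$, a \emph{reference map} $Y_v\to Y_w$ of $\bk$-modules over $W$.
\end{enumerate}
The relations are required to hold after applying $\pi_*$ to the reference maps.

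A \emph{solution} is a choice of maps $Y_v\to Y_w$ of $\bk$-modules over $W$ which agree with
the reference maps on $\pi_*$, and satisfy the relations in the homotopy category.

A \emph{weak solution} is a representation $Z$ of the quiver in the homotopy category of spectra
over $W'$ which satisfies the relations, together with isomorphisms $\pi_*Z_v\cong\pi_*Y_v$
compatible with the arrows and with the actions of $G$, $\eta$, and $\eps$.
\end{defn}

\begin{lemma}\label{lsimp}
From a system one can effectively construct a finite simplicial complex $\cK$ of dimension
$\leq2$, a finite sum $Y_\sigma$ of objects $Y_v$ for each non-empty simplex $\sigma$, and maps
$Y_\sigma\to Y_\tau$ for $\sigma\subseteq\tau$, such that $M(\sigma)=\pi_*Y_\sigma$ is a functor
on the poset of non-empty simplices, and:
\begin{enumerate}
\item[(a)] If the system has a solution, then $M$ lifts to a functor into the homotopy category
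of $\bk$-modules over $W$, with values $Y_\sigma$.
\item[(b)] If $M$, with its actions of $G$, $\eta$, and $\eps$, lifts to a functor $Z$ into the
homotopy category of spectra over $W'$, then the system has a weak solution.
\end{enumerate}
\end{lemma}

\begin{proof}
We first eliminate sums from the relations. Adjoin a vertex carrying the zero object, with arrows
to and from all other vertices, including those added below. Zero maps are then represented by
paths. Write each relation as an equality of two sums of paths.

For each non-empty sum $f_1+\dots+f_a$ of paths from $v$ to $w$ which occurs, adjoin a vertex $u$
with $Y_u=Y_w^{\oplus a}$. Adjoin also arrows $i_j:w\to u$, $p_j:u\to w$, $\nabla:u\to w$, and
$f:v\to u$, with the evident reference maps, and the relations
$$
p_ji_j=\Id,\qquad p_ji_k=0\ \ (j\neq k),\qquad\nabla i_j=\Id,\qquad p_jf=f_j.
$$
Then replace the sum by the path $\nabla f$. Every solution of the old system extends to the new
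one. In a weak solution of the new system, $(p_j):Z_u\to Z_w^{\oplus a}$ is an isomorphism, since
it is one on $\pi_*$. Hence $\nabla=\sum p_j$ and $\nabla f=\sum f_j$, and we obtain a weak
solution of the old system. So we may assume that each relation equates two paths.

Now subdivide each arrow $v\to w$ into three edges, which makes the quiver a simplicial graph.
Assign $Y_v$ to the original vertex $v$, and $Y_w$ to the three edges and two new vertices. The
inclusion of $v$ in the first edge is assigned the reference map, and the other inclusions are
assigned identities.

A non-trivial relation $\gamma=\gamma'$ between paths from $v$ to $w$ determines a closed edge
path, with vertices $b_j$ indexed cyclically. Attach a disc along it, using new vertices $c$ and
$c_j$ and the triangles
$$
\{b_j,b_{j+1},c_j\},\qquad\{b_{j+1},c_j,c_{j+1}\},\qquad\{c_j,c_{j+1},c\}.
$$
The result is still a simplicial complex, since $b_j\neq b_{j+1}$. Assign $Y_w$ to all interior
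simplices of the disc, with identity maps between them. A simplex on the boundary of the disc
maps to the adjacent interior simplices by the composite along the remainder of $\gamma$ or
$\gamma'$. This assignment is functorial as soon as the relation $\gamma=\gamma'$ holds. Doing
this for all relations defines $\cK$ and $M$, and proves (a).

For (b), note that $Z$ inverts every inclusion to which we assigned an identity. Each subdivided
arrow therefore gives a map $Z(v)\to Z(w)$ with the required effect on $\pi_*$. The interior
simplices of a disc form a poset with contractible nerve, so $Z$ is isomorphic on this poset to
a constant functor, with value $Z_0$ say. The interior simplices adjacent to a given simplex of
the boundary circle form a connected subposet. Hence we obtain compatible maps to $Z_0$ from the
values of $Z$ around the boundary circle. The map from the common end point of $\gamma$ and
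$\gamma'$ is an isomorphism, so the composites along $\gamma$ and $\gamma'$ are equal.
\end{proof}

\section{The $\Pi$-algebra of a system}
\label{spi}

\parthead{\ref{spi}.A. Semidirect products}

We need a way to write down a $\Pi$-algebra without having a space which realizes it. The
following is a variant of the description of $\Pi$-algebra modules in \cite{DK}.

Let $E$ be a spectrum over $B$ with $\pi_*E$ concentrated in degrees $\geq2$, and let $X_E\to B$
be the fibration obtained by applying $\Omega^\infty$ to each fiber. The zero section gives a
splitting $\pi_*X_E=\pi_*B\oplus\pi_*E$.

\begin{lemma}\label{lsemi}
For each $\pi_*\bS[\Omega B]$-module $M$ concentrated in degrees $\geq2$ there is a $\Pi$-algebra
$\pi_*B\ltimes M$, natural in $M$, with underlying graded group $\pi_*B\oplus M$, such that
$\pi_*X_E=\pi_*B\ltimes\pi_*E$ for every $E$ as above.
\end{lemma}

\begin{proof}
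A primary operation is given by a map $\phi:S^k\to T$, where $T$ is a finite wedge of spheres.
For a pointed map $b:T\to B$, let $C(b)$ be the fiberwise suspension spectrum of $T$ over $B$,
modulo that of the base point. It is a free $\bS[\Omega B]$-module, with one generator for each
sphere of $T$. Pointed lifts of $b$ to $X_E$ correspond to module maps $C(b)\to E$, and $\phi$
induces a map of free modules $C(b\phi)\to C(b)$. The operation therefore has the form
$$
\phi^*\bigl(b,(m_j)\bigr)~=~\Bigl(\phi^*b,\ \sum_j c_jm_j\Bigr),
$$
where the coefficients $c_j\in\pi_*\bS[\Omega B]$ depend on $\phi$ and $b$, but not on $E$.

Use this formula to define the operations for an arbitrary $M$. The identities of a $\Pi$-algebra
hold if $M$ is free, since then $M=\pi_*E$ for some $E$. They hold in general because $M$ is a
quotient of a free module on generators of degree $\geq 2$.
\end{proof}

In $\pi_*B\ltimes M$, the group $\pi_1B$ acts on $M$ through the module structure, compositions
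act on $M$ through $\pi_*\bS$, and Whitehead products of two elements of $M$ vanish. Moreover,
\begin{myeq}\label{eqbrace}
[b,m]~=~\pm\,\bar b\cdot m\qquad(b\in\pi_{j+1}B,\ j\geq1,\ m\in M),
\end{myeq}
with a sign depending only on the degrees. Indeed, in the universal case $B=S^{j+1}$ the
coefficient of $m$ lies in $\pi_j\bS[\Omega S^{j+1}]=\pi_j\bS\oplus\bZ\bar b$. Its first
component is zero because $[0,m]=0$. Its second is $\pm1$, because a Whitehead product gives a
commutator in loop space homology.

\parthead{\ref{spi}.B. Encoding a diagram by Whitehead products}

Fix a system, and let $\cK$, $Y_\sigma$, and $M$ be as in Lemma \ref{lsimp}. Number the vertices
of $\cK$ by $1,\dots,r$, and set $Y_\sigma=0$ if $\sigma\subseteq\{1,\dots,r\}$ is empty or is
not a simplex. Then $M$ is a functor on the poset of all subsets. Put
$$
n_i=10^i\,n,\qquad n_\sigma=\sum_{i\in\sigma}n_i,\qquad N=10^{r+1}n.
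$$

\begin{para}{The construction}\label{pconstr}
Let $B_i=\Omega^\infty\Sigma^{n_i+1}\bk$ and $B=W\times\prod_iB_i$. The tautological class is a
map $\bk\to\Sigma^{n_i+1}\bk$ of constant $\bk$-modules over $B_i$. Let $L_i$ be its fiber, which
comes with a map $\Sigma^{n_i}\bk\to L_i$. Over the base point $L_i=\bk\oplus\Sigma^{n_i}\bk$.
For a suitable generator $\mu_i$ of $\pi_{n_i+1}B_i$, the class $\bar\mu_i$ carries the first
summand identically to the second, and kills the second. Define
$$
L(\sigma)~=~\bigotimes_{i\in\sigma}\Sigma^{n_i}\bk~\otimes~\bigotimes_{i\notin\sigma}L_i.
$$
This is a contravariant functor of $\sigma$, with values in $\bk$-modules over $\prod_iB_i$. Over
the base point it is a sum of representable functors:
\begin{myeq}\label{eqrep}
L(\sigma)~=~\bigoplus_{\tau\supseteq\sigma}\Sigma^{n_\tau}\bk.
\end{myeq}

Each $\pi_*(Y_\sigma\otimes L(\tau))=M(\sigma)\otimes_{\pi_*\bk}\pi_*L(\tau)$ is a
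$\pi_*\bS[\Omega B]$-module. The maps induced by inclusions, in either variable, are module maps,
since each is induced by a map of spectra over $B$. Hence the coend
$$
\cM~=~\int^\sigma M(\sigma)\otimes_{\pi_*\bk}\pi_*L(\sigma)
~\cong~\bigoplus_\sigma\Sigma^{n_\sigma}M(\sigma)
$$
is a $\pi_*\bS[\Omega B]$-module; the isomorphism comes from \eqref{eqrep}. The class
$\bar\mu_i$ acts on the summand $M(\sigma)$ by the map $M(\sigma)\to M(\sigma\cup\{i\})$ if
$i\notin\sigma$, and by zero otherwise. The ring $\pi_*\bS[\Omega W]$ acts on each summand
separately.
\end{para}

\begin{defn}\label{dlambda}
The \emph{$\Pi$-algebra of the system} is $\Lambda=\pi_*B\ltimes\Sigma^N\cM$. Its groups are
\begin{gather*}
\Lambda_1=G,\qquad\Lambda_n=\bZ\{\zeta\},\qquad\Lambda_{n_i+1}=\bZ\{\mu_i\},\qquad
\Lambda_{n_i+2}=\bZ/2\{\mu_i\eta\},\\
\Lambda_{N+n_\sigma+j}=M(\sigma)_j\qquad(\sigma\in\cK,\ 0\leq j\leq2n),
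\end{gather*}
and zero in all other degrees.
\end{defn}

\begin{prop}\label{preal}
If the system has a solution, then $\Lambda$ is realizable.
\end{prop}

\begin{proof}
By Lemma \ref{lsimp}(a) we have a homotopy-commutative diagram $\sigma\mapsto Y_\sigma$ lifting
$M$. It can be rectified, because $\dim\cK\leq2$ (this is dual to \cite[Lemma 3.3]{BJT}). To see
this, choose any representatives for the maps from vertices to edges. For a triangle $\sigma$,
the homotopy colimit over its proper faces is the homotopy coequalizer of two maps from the sum
of its three vertex objects to the sum of its three edge objects. The given maps into $Y_\sigma$
coequalize these up to homotopy, so they extend over the homotopy colimit.

Extend the rectified diagram by zero to all subsets $\sigma$, and let $E$ be the homotopy coend
of $Y_\sigma\otimes L(\sigma)$, a spectrum over $B$. The natural module map $\cM\to\pi_*E$ is an
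isomorphism, by \eqref{eqrep}. Thus $X_{\Sigma^NE}$ realizes $\Lambda$, by Lemma \ref{lsemi}.
\end{proof}

\begin{prop}\label{pweak}
If $\Lambda$ is realizable, then the system has a weak solution.
\end{prop}

\begin{proof}
Let $X$ be a connected space with $\pi_*X\cong\Lambda$. We first extend the classes $t$, $\zeta$,
and $\mu_i$ to a map
$$
f:W'\times\prod_{i=1}^rS^{n_i+1}\longrightarrow X.
$$
There is no obstruction on $BG\times S^n$ or $BG\times S^{n_i+1}$, since $G$ fixes $\zeta$ and
$\mu_i$. Consider any remaining cell of the product, of dimension $k+1$. If it lies in $W'$, then
$k$ is $2n-1$ or $2n$. Otherwise $n_j+n\leq k<2n_j$, where $j$ is the largest index of a sphere
involved in the cell. In both cases $\pi_kX=0$, so $f$ exists.

Next, assign to each $x\in X$ the $(N-1)$-connected cover of the pointed space $(X,x)$. This is a
local system of pointed spaces on $X$, with homotopy groups in degrees $N,\dots,2N-2$. In this
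range $\Omega^\infty$ is an equivalence between spectra and pointed spaces. The local system is
therefore $\Omega^\infty\Sigma^NE$ for a spectrum $E$ over $X$, and $\pi_*E=\cM$ as a graded
group.

The covering maps define a map $X_{\Sigma^NE}\to X\times X$ over $X$, which takes the zero
section to the diagonal. On homotopy groups it sends $b\in\pi_*X$ to $(b,b)$, and $m\in\cM$ to
$(0,m)$. It preserves primary operations, so the bracket $[b,m]$ is the same whether computed in
$X_{\Sigma^NE}$ or in $X$. Applying \eqref{eqbrace} both to $X_{\Sigma^NE}$ and to $\Lambda$, we
see that $\eps$ and the $\bar\mu_i$ act on $\pi_*E$ as they do on $\cM$. The same holds for $G$
and $\eta$.

Now $f^*E$ is a module over $\bS[\Omega W']\wedge\bigwedge_i\bS[\Omega S^{n_i+1}]$. Let $E'$ be
the underlying spectrum over $W'$. The classes $\bar\mu_i$ define maps $\Sigma^{n_i}E'\to E'$
over $W'$. These commute up to homotopy, since they have even degree and come from different
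smash factors. They make
$$
Z(\sigma)~=~\tau_{\geq0}\,\tau_{\leq2n}\,\Sigma^{-n_\sigma}E'
$$
into a functor to the homotopy category of spectra over $W'$. Distinct numbers $n_\sigma$ differ
by at least $10n$, so $\pi_*Z\cong M$. Apply Lemma \ref{lsimp}(b).
\end{proof}

\section{Forcing a secondary operation}
\label{sforce}

The unknowns in our equations will be maps which induce zero on homotopy groups. In this section
we find a relation which prevents such a map from being null.

\begin{para}{The coefficient of a map}\label{pcoeff}
Let $V_j=\Sigma^jH\bZ[G]$, with $G$ acting by multiplication, regarded as a spectrum over $W$,
$W'$, or $S^n\times BG$. It is determined by its single homotopy group, as a $G$-module.

Let $R=\bS[\Omega(S^n\times BG)]$. By the James splitting, the two-cell module $R/\eps$ is
$\bS[G]$, with $\Omega S^n$ acting trivially. Let $c:R/\eps\to V_0$ be the unique map sending the
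bottom cell to $1$. For a map $T:V_0\to V_n$ over $S^n\times BG$, the composite $Tc$ is the pinch
map $R/\eps\to\Sigma^nR$ followed by a unique element
$$
\lambda(T)~\in~\pi_nV_n~=~\bZ[G].
$$
Equivalently, $\lambda(T)$ is the class of $Tc$ in $[R/\eps,V_n]=H^n(S^n;\bZ[G])$. For maps over
$W$ or $W'$ we define $\lambda(T)$ by restriction, and we use the same notation for maps
$V_n\to V_{2n}$.

Multiplication by a generator $z$ of $H^n(W;\bZ)$ is a $\bk$-linear map $z:V_0\to V_n$ over $W$.
We choose its sign so that $\lambda(z)=1$. Over $W'$, the graded endomorphism ring of the
rationalization of $V_0$ is
\begin{myeq}\label{eqend}
H^*(J;\bQ[G])~=~\bQ[G][z]/(z^3),
\end{myeq}
and the rationalization of any $T:V_0\to V_n$ is $\lambda(T)z$.
\end{para}

\begin{para}{Two auxiliary objects}\label{paux}
Suppose first that $G$ is trivial. In the cofiber sequence of $\bk$-modules
$\bk\to H\bZ\to\Sigma^2H\bF_2$, the second map is killed by $2$. So there is a $\bk$-linear map
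$\varphi:H\bZ\to\bk$ of degree $2$. Its cofiber $K$ has $\pi_0K=\pi_1K=\bZ/2$, linked by $\eta$.
Define $\bk$-modules over $W$ by
$$
P=\operatorname{fib}\bigl(V_0\xrightarrow{\ z\ }V_n\xrightarrow{\Sigma^n\varphi}\Sigma^n\bk\bigr),
\qquad
P'=\operatorname{fib}(\Sigma^n\varphi)=\Sigma^{n-1}K.
$$
Let $q:P\to V_0$ and $h:P\to P'$ be the natural maps, and let $\iota$ be the composite
$V_n\to\Sigma^nH\bF_2=\tau_{\geq n}P'\to P'$. For general $G$, smash all of these with $\bS[G]$.
The non-zero homotopy groups are
\begin{gather*}
\pi_0P=\bZ[G]\,x,\qquad\pi_{n-1}P=\bZ[G]\,y,\qquad\pi_nP=\bF_2[G]\,\eta y,\\
\pi_{n-1}P'=\bF_2[G]\,y',\qquad\pi_nP'=\bF_2[G]\,\eta y',
\end{gather*}
and for a suitable choice of the sign of $y$ we have
\begin{myeq}\label{eqeffect}
\eps x=2y,\qquad q(x)=1,\qquad h(y)=y',\qquad\iota(1)=\eta y'.
\end{myeq}
Note that $2h$ induces zero on homotopy groups.
\end{para}

\begin{lemma}\label{lforce}
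Let $P$ and $P'$ be \emph{any} $R$-modules with the homotopy groups listed in \S\ref{paux}, and
let $q$, $h$, and $\iota$ be any maps such that \eqref{eqeffect} holds. Then $2h\neq0$. If
$2h=\iota\,T\,q$ for some $T:V_0\to V_n$, then $\lambda(T)\equiv1\pmod2$.
\end{lemma}

\begin{proof}
Let $C$ be obtained from the free $R$-module on $x$ and $y$ by attaching an $n$-cell along
$\eps x-2y$. Choose a map $g:C\to P$ sending $x$ to $x$ and $y$ to $y$, and let
$p:C\to\Sigma^nR$ be the pinch map. The kernel of $p^*:\pi_nP'\to[C,P']$ is
$\eps\,\pi_1P'+2\,\pi_nP'$, which is zero.

Since $\pi_0P'=0$, the map $hg$ factors through $C/Rx=\Sigma^{n-1}R\wedge\bS/2$. Twice the
identity of the Moore spectrum $\bS/2$ is the pinch map, followed by $\eta$ and the inclusion of
the bottom cell (cf.\ \cite[Corollary 3.7]{Tod}). Hence
$$
2hg~=~p^*(\eta y')~\neq~0.
$$
Since $\pi_{n-1}V_0=0$, the map $qg$ factors through $C/Ry=R/\eps$, by way of the map $c$ of
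\S\ref{pcoeff}. Hence
$$
\iota\,T\,q\,g~=~p^*(\lambda(T)\,\eta y').
$$
As $p^*$ is injective, the two are equal only if $\lambda(T)\equiv1\pmod2$.
\end{proof}

\begin{lemma}\label{lattain}
For the objects and maps constructed in \S\ref{paux}, and any $\lambda\in\bZ[G]$ with
$\lambda\equiv1\pmod2$, we have $2h=\iota\circ\lambda z\circ q$ as maps of $\bk$-modules over $W$.
\end{lemma}

\begin{proof}
Since $2\iota=0$ we may take $\lambda=1$, and it then suffices to treat trivial $G$. The fiber
of $q$ is the constant module $\Sigma^{n-1}\bk$. The group of maps from it to $P'$ is
$K^0(W)=\bZ/2$, so $2h$ vanishes on it. Thus $2h=\theta q$ for some
$$
\theta~\in~[W_+\wedge H\bZ,\,\Sigma^{n-1}K]_{\bk}
~=~[H\bZ,\,\Sigma^{n-1}K]_{\bk}\oplus[W\wedge H\bZ,\,\Sigma^{n-1}K]_{\bk}.
$$
The fiber of $h$ is the fiber of $z$, and $z$ is null over the base point. So over the base
point $q$ has a section which is killed by $h$, and the first component of $\theta$ vanishes.

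Since $W\wedge H\bZ$ is $(n-1)$-connected and $\Sigma^{n-1}K$ has no homotopy above degree $n$,
the second summand is $\operatorname{Hom}(H_nW,\pi_1K)=\bZ/2$, generated by $\iota z$. Finally
$\theta\neq0$ by Lemma \ref{lforce}, so $\theta=\iota z$.
\end{proof}

\section{Realization and Diophantine equations}
\label{smain}

\begin{para}{The system of a family of quadratic forms}\label{psystem}
Suppose we are given finitely many quadratic forms
$$
Q_l~=~\sum_{0\leq i\leq j\leq m}c^l_{ij}(t)\,\lambda_i\lambda_j
$$
over $\bZ[G]$. After multiplying by a power of $t$, we may assume that the coefficients are
polynomials in $t$. We define a system with seven vertices, carrying
$$
V_0,\quad V_n,\quad V_{2n},\quad P,\quad P',\quad\Sigma^nP,\quad\Sigma^nP'.
$$
Its arrows and their reference maps are:
\begin{enumerate}
\item[(a)] the maps $q$, $h$, $\iota$ of \S\ref{paux}, and their $n$-fold suspensions $q'$,
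$h'$, $\iota'$;
\item[(b)] an arrow $\delta:V_0\to V_0$, with reference map multiplication by $t$;
\item[(c)] arrows $T_i:V_0\to V_n$ and $T'_i:V_n\to V_{2n}$ for $0\leq i\leq m$, with zero
reference maps.
\end{enumerate}
Its relations are
\begin{myeq}\label{eqrelone}
2h=\iota\,T_0\,q,\qquad 2h'=\iota'\,T'_0\,q',
\end{myeq}
and, for all $i$ and $l$,
\begin{myeq}\label{eqreltwo}
T'_0T_i=T'_iT_0,\qquad\sum_{j\leq k}T'_jT_k\,c^l_{jk}(\delta)=0.
\end{myeq}
Both sides of each relation induce zero on homotopy groups, as required.
\end{para}

\begin{thm}\label{tmain}
The $\Pi$-algebra $\Lambda$ of the system of \S\ref{psystem} is small, has $\Lambda_1=G$ and
$\Lambda_j=0$ for $1<j<n$, and can be computed from the forms $Q_l$. It is realizable if and only
if these forms have a common zero $(\lambda_0,\dots,\lambda_m)\in\bZ[G]^{m+1}$ with
$\lambda_0\equiv1\pmod2$.
\end{thm}

\begin{proof}
The groups of $\Lambda$ are listed in Definition \ref{dlambda}. By Hilton's theorem, its
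operations are determined by the action of $G$, the Whitehead products, and the compositions.
The only non-zero Whitehead products of generators are $[\zeta,-]$ and $[\mu_i,-]$ on
$\Sigma^N\cM$. By \eqref{eqbrace}, they are given by $\eps x=2y$ and by the matrices of the functor
$M$, which Lemma \ref{lsimp} computes. The fiber of each $Y_\sigma$ is a sum of suspensions of
$H\bZ$, $\bk$, and $K$, so the only non-zero compositions of positive degree on generators are the
listed multiples of $\eta$. Thus $\Lambda$ is given by finite tables which can be computed.

Suppose that $(\lambda_i)$ is a common zero with $\lambda_0\equiv1$. Take $T_i$ and $T'_i$ to be
$\lambda_iz$, and use the reference maps for the other arrows. Then \eqref{eqrelone} holds by
Lemma \ref{lattain}. The relations \eqref{eqreltwo} hold because
$T'_jT_k=\lambda_j\lambda_kz^2$. So $\Lambda$ is realizable by Proposition \ref{preal}.

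Conversely, if $\Lambda$ is realizable, Proposition \ref{pweak} provides a weak solution. Its
values at the first three vertices are $V_0$, $V_n$, and $V_{2n}$. Moreover $\delta$ is
multiplication by $t$, since a self-map of $V_0$ is determined by its effect on $\pi_0$. Put
$\lambda_i=\lambda(T_i)$ and $\lambda'_i=\lambda(T'_i)$. By \eqref{eqrelone} and Lemma
\ref{lforce}, both $\lambda_0$ and $\lambda'_0$ are congruent to $1$ modulo $2$. Rationalizing
\eqref{eqreltwo} and using \eqref{eqend}, we find
$$
\lambda'_0\lambda_i=\lambda'_i\lambda_0\qquad\text{and}\qquad
\sum_{j\leq k}c^l_{jk}\,\lambda'_j\lambda_k=0.
$$
Multiplying the second equation by $\lambda_0$ and substituting the first gives
$\lambda'_0\,Q_l(\lambda_0,\dots,\lambda_m)=0$. Since $\bZ[G]$ is a domain and
$\lambda'_0\neq0$, the $\lambda_i$ are a common zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
For (a), apply Theorem \ref{tmain} with $G=\bZ$ to the forms of Lemma \ref{lodd}(a). For (b),
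take $G$ trivial and $n>k$, and use the forms of Lemma \ref{lodd}(b).
\end{proof}

\begin{cor}\label{clocal}
There is a small simply connected $\Pi$-algebra $\Lambda$ which is not realizable, although its
completion $\Lambda\otimes\bZ_p$ is realizable for every prime $p$.
\end{cor}

\begin{proof}
Take $G$ trivial and the single form $\lambda_1^2+7\lambda_0^2$. Then $\Lambda$ is not
realizable, by Theorem \ref{tmain}. Now replace the objects of the system by their fiberwise
$p$-completions. For $p=2$ we obtain a solution from $\lambda_0=1$ and
$\lambda_1=\sqrt{-7}\in\bZ_2$. For odd $p$ the completion of $P'$ is zero, so $T_i=T'_i=0$ is a
solution. In either case Proposition \ref{preal} gives a space realizing
$\pi_*B\ltimes(\Sigma^N\cM\otimes\bZ_p)$, and its $p$-completion realizes $\Lambda\otimes\bZ_p$.
\end{proof}

\appendix
\section{Background Material}
\label{aback}

We use two results on Diophantine equations. The first is due to Davis, Putnam, Robinson and
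Matiyasevich.

\begin{thm}[see \cite{Mat}]\label{tdprm}
Every recursively enumerable subset of $\bZ$ is the set of first coordinates of the integral
zeros of an integral polynomial. In particular, no algorithm decides whether an integral
polynomial has an integral zero.
\end{thm}

\begin{thm}[see \cite{Den,Shl}]\label{tlaurent}
No algorithm decides whether a finite family of polynomials with coefficients in $\bF_2[t]$ has
a common zero in $\bF_2[t,t^{-1}]$.
\end{thm}

The second is a case of Shlapentokh's theorem on rings of $S$-integers in function fields. It
also follows from Denef's theorem that the positive existential theory of $\bZ$, with addition,
divisibility, and the relation ``$b=\pm2^sa$ for some $s\geq0$'', is undecidable. Indeed, the
units of $\bF_2[t,t^{-1}]$ are the powers $t^a$. We have $a\mid b$ exactly when $t^a-1$ divides
$t^b-1$. Finally, $b=2^sa$ for some $s\geq 0$ exactly when $a\mid b$ and $t^a+t^b$ has the form
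$w^2+w$.

By introducing a new unknown for each intermediate product, any finite family of polynomial
equations can be replaced effectively by equations of degree at most two. We use this in both of
the following lemmas.

\begin{lemma}\label{lquad}
\emph{(a)} No algorithm decides whether equations $b^l(x,x)=c_l$, with the $b^l$ symmetric
integral bilinear forms and $c_l\in\bZ$, have an integral solution.

\emph{(b)} Every recursively enumerable subset of $\bZ$ is the set of products $x_1y_0$, where
$(x,y)$ runs over the integral solutions of finitely many bilinear equations $b^l(x,y)=c_l$.
\end{lemma}

\begin{proof}
Write the equations provided by Theorem \ref{tdprm} in the form $f^l((1,w),(1,w))=0$, with the
$f^l$ integral bilinear forms and $w=(w_1,\dots,w_m)$. For (a), use the equations $x_0^2=1$ and
$2f^l(x,x)=0$. For (b), use $x_0y_0=1$, $x_0y_j-x_jy_0=0$, and $f^l(x,y)=0$. The solutions of
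these are $x=y=\pm(1,w)$, with $w$ a solution of the original equations, and then $x_1y_0=w_1$.
\end{proof}

\begin{lemma}\label{lodd}
Consider the problem of deciding whether finitely many quadratic forms over $\bZ[G]$ have a
common zero with $\lambda_0\equiv1\pmod2$.
\begin{enumerate}
\item[(a)] For $G=\bZ$, this problem is undecidable.
\item[(b)] For $G$ trivial, one can effectively associate to each integral polynomial $p$ a
family of forms which has such a zero if and only if $p$ has a rational zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of fractions of $\bZ[G]$ with denominators congruent to $1$ modulo $2$.
Reducing to degree two and homogenizing with $\lambda_0$, we see that the solvability of
polynomial equations in $\cO$ reduces to our problem.

For $G=\bZ$ we have $\cO/2=\bF_2[t,t^{-1}]$. Equations $f_l(x)=0$ are solvable in this quotient
exactly when the equations $\widetilde f_l(x)=2y_l$ are solvable in $\cO$, where
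$\widetilde f_l$ is a lift of $f_l$. So (a) follows from Theorem \ref{tlaurent}.

For $G$ trivial we have $\cO=\bZ_{(2)}$. Let $\widehat p(w,y)$ be the homogenization of $p$. Every
positive integer $w$ has the form $1+a_1^2+\dots+a_4^2$ with $a_i\in\bZ$, and no such expression
vanishes for $a_i\in\bQ$. Hence $p$ has a rational zero if and only if
$\widehat p(1+a_1^2+\dots+a_4^2,\,y)=0$ is solvable in $\bZ_{(2)}$.
\end{proof}

\end{document}
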